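\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,tikz-cd,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{remarks}{Remarks}[section]

\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\bB}{\mathbb B}
\newcommand{\bD}{\mathbb D}
\newcommand{\Sh}{\mathbf{Sh}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Geom}{\mathbf{Geom}}
\newcommand{\Flat}{\mathbf{Flat}}
\newcommand{\Filt}{\mathbf{Filt}}
\newcommand{\Gir}{\operatorname{Gir}}
\newcommand{\colim}{\operatorname{colim}}
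\newcommand{\Lim}{\operatorname{lim}}
\newcommand{\op}{^{\mathrm{op}}}

\begin{document}

\title{On morphisms of relative toposes preserving indexed limits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the relative version of Diaconescu's theorem from finite limits to an arbitrary set $\Phi$ of limits indexed by the base topos, and we determine exactly when the extension is valid. The morphisms out of a relative topos $f$ whose inverse images preserve $\Phi$-limits are classified by $\Phi$-filtering functors, on all sites over the base and its slices, if and only if $\Phi$ satisfies a collection axiom along $f$ and every $\Phi$-small family of covers has a common refinement. Finite limits turn out to be the only case in which no condition on $f$ is needed.
\end{abstract}

\tableofcontents

\section{Introduction}

Over a base topos $\cE$, limits are indexed by the internal categories of $\cE$. Besides the finite ones, they include ordinary infinite products, exponentials by infinitesimal objects, fixed points of internal groups and dependent products along arrows of the base. A structure whose definition involves such limits is transported by the geometric morphisms whose inverse images preserve them, and one would like to recognize these morphisms on a site.

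For finite limits, this is achieved by the theorems of Diaconescu \cite{Dia} and Giraud \cite{Gir}. Following Caramello's treatment of the cartesian case \cite{Car}, Bartoli and Caramello proved that, for any relative topos $f:\cF\to\cE$, the relative geometric morphisms from $f$ to the topos of sheaves on a relative site correspond to the continuous relatively flat functors on that site (Theorem 3.15 of \cite{BC}). They later extended this to local fibrations and to weak morphisms \cite{BC2}, while Martini and Wolf obtained a version for finite limits over an $\infty$-topos \cite{MW}.

For larger classes of limits, the results known to us are of two kinds. For functors with values in the base itself, the validity of such a theorem is the \emph{soundness} of the class, introduced in \cite{ABLR} over $\Set$ and in \cite{MW} over an $\infty$-topos. In those works soundness serves as a hypothesis, and is verified in examples such as those arising from regular cardinals. For functors with values in a topos over $\Set$, Esp\'indola and Kanalas \cite{EK} treat $\kappa$-small limits, on sites which have these limits, under a sufficient condition on the topos concerning transfinite composites of covers.

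In this paper the base, the set $\Phi$ of indexed limits, the site and the relative topos $f$ are all arbitrary, and the conditions that we obtain are necessary as well as sufficient. After some preliminaries, in which we attach to $\Phi$ a class of \emph{small} arrows of $\cE$, we proceed in three steps:

\begin{itemize}
\item We define \emph{$\Phi$-filtering} functors, by two covering conditions on the cones over small families of objects of the site. The site need not have any limits, and its topology need not be compatible with $\Phi$.

\item We isolate two conditions. The first, \emph{regularity along $f$}, is a strengthening of the collection axiom of Joyal and Moerdijk \cite{JM}. The second, \emph{distributivity}, says that a small family of covers of an object of $\cF$ has a common refinement. Together they allow the preservation of $\Phi$-limits to be tested on generators.

\item By applying the expected theorem to suitable stacks, we show that both conditions are unavoidable, already for stacks which have all $\Phi$-limits and carry the Giraud topology.
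\end{itemize}

These steps lead to our main result (Theorem \ref{main}): the equivalence
\[
\Geom^{\Phi}_{\cE}([f],[C_p])\simeq\Filt^{\Phi,K}_{\cE}(\cD,[f])
\]
between the relative geometric morphisms preserving $\Phi$-limits and the $\Phi$-filtering functors holds for all sites $p:(\cD,K)\to(\cC,J)$ over $\cE$ and its slices \emph{if and only if} $\Phi$ is regular along $f$ and $f$ is distributive. For finite limits both conditions are automatic, and one recovers the theorem of Bartoli and Caramello. In the last section we show that this is essentially the only case in which the equivalence holds for every $f$. We also construct classifying toposes, treat the class of all indexed limits, and give examples.

\section{Relative toposes, indexed limits}

This section fixes the notation, recalls the case of finite limits and introduces small arrows. Toposes are Grothendieck toposes and sites are essentially small. We refer to \cite{Joh} for indexed and internal category theory, and we use the internal language of the base topos $\cE$ and of its slices.

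For a relative topos $g:\cH\to\cE$ and an object $e$ of $\cE$, we write $\cH^e=\cH/g^*e$. These categories form the \emph{canonical stack} $\cS_g$, and an arrow $u:k\to e$ gives adjoint functors $\Sigma_u\dashv u^*\dashv\Pi_u$ between $\cH^k$ and $\cH^e$. A \emph{relative geometric morphism} $h:[f]\to[g]$ is a geometric morphism $\cF\to\cH$ with an isomorphism $h^*g^*\cong f^*$. With the compatible natural transformations between inverse images, these form a category $\Geom_\cE([f],[g])$.

The induced functors $h^*:\cH^e\to\cF^e$ commute with colimits, finite limits, reindexing and the functors $\Sigma_u$. They have an indexed right adjoint $h_*$, which is fully faithful when $h$ is an inclusion.

\subsection{Relatively flat functors}

Let $\cE=\Sh(\cC,J)$, let $p:(\cD,K)\to(\cC,J)$ be a comorphism of sites and let $g=C_p:\cH=\Sh(\cD,K)\to\cE$ be the induced relative topos. Thus $g^*a_J\cong a_Kp^*$, where $a$ denotes sheafification and $p^*$ restriction of presheaves. We write $l$ for the sheafified Yoneda functors. The identity of $p(d)$ gives an arrow $l_K(d)\to g^*l_Jp(d)$, that is, an object $\eta(d)$ of $\cH^{l_Jp(d)}$.

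The functor $\widehat\cD/p^*e\to\cH^e$ induced by $a_K$ is cocontinuous and essentially surjective. Therefore
\begin{equation}\label{gen}
\text{every object of $\cH^e$ is a colimit of objects $\Sigma_w\eta(d)$, with $w:l_Jp(d)\to e$.}
\end{equation}

A functor $\cD\to(1_\cF\downarrow f^*l_J)$ over $\cC$ consists of a functor $A:\cD\to\cF$ and a natural transformation $\varphi:A\Rightarrow f^*l_Jp$.

\begin{defn}\label{defflat}
The pair $(A,\varphi)$ is \emph{relatively flat and $K$-continuous} if:
\begin{enumerate}[(i)]
\item $A$ is flat and sends $K$-covering sieves to epimorphic families;
\item for every object $d$ and every arrow $t:c\to p(d)$, the canonical arrow
\[
\colim A(d')\longrightarrow A(d)\times_{f^*l_Jp(d)}f^*l_J(c)
\]
is invertible, the colimit being indexed by the category of pairs $(n:d'\to d,\ m:p(d')\to c)$ such that $tm=p(n)$.
\end{enumerate}
These pairs and the natural transformations over $\cC$ form a category $\Flat^K_\cE(\cD,[f])$.
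\end{defn}

When $p$ is a fibration, the cartesian lift of $t$ is a terminal object of the indexing category. Condition (ii) then says that $(A,\varphi)$ is a morphism of fibrations, and we have the notion of \cite{BC}. The next result is a form of Theorems 3.6 and 3.15 of that paper; we include a proof for completeness.

\begin{prop}[cf.\ \cite{BC}]\label{finite}
Restriction along $\eta$ is an equivalence
\[
\Geom_\cE([f],[C_p])\simeq\Flat^K_\cE(\cD,[f]).
\]
\end{prop}

\begin{proof}
By the classical form of Diaconescu's theorem (\cite{MM}, Chapter VII), $h\mapsto A=h^*l_K$ is an equivalence between geometric morphisms $\cF\to\cH$ and functors satisfying (i). If $p_!$ is the left adjoint of $p^*$, we have bijections, natural in $h$,
\[
\mathrm{Nat}(h^*g^*,f^*)\cong\mathrm{Nat}(h^*a_Kp^*,f^*a_J)\cong\mathrm{Nat}(h^*a_K,f^*a_Jp_!)\cong\mathrm{Nat}(A,f^*l_Jp).
\]
Let $\sigma:h^*g^*\Rightarrow f^*$ correspond to $\varphi$. We must show that $\sigma$ is invertible exactly when (ii) holds.

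For $X\in\cH^e$ and $v:e'\to e$, the transformation $\sigma$ induces an arrow
\[
\beta(X,v):h^*(X\times_{g^*e}g^*e')\longrightarrow h^*X\times_{f^*e}f^*e'.
\]
These arrows are all invertible if $\sigma$ is, and the converse follows by taking $e$ and $X$ terminal. The arrow in (ii) is $\beta(\eta(d),l_J(t))$. Both sides of $\beta$ are cocontinuous in $X\in\cH^e$ and in $v\in\cE/e$. Every object of $\cE/l_Jp(d)$ is a colimit of objects $l_J(t)$, so (ii) implies that every $\beta(\eta(d),v)$ is invertible. Since $\beta(\Sigma_w\eta(d),v)\cong\beta(\eta(d),w^*v)$, we conclude by \eqref{gen}.
\end{proof}

\subsection{Doctrines and small arrows}

A \emph{shape} over $e$ is an internal category $I$ of $\cE/e$; we denote its object of objects by $I_0$. An $I$-diagram $X$ in $\cS_g$ is an object of $\cH^{I_0}$ with an action of $I$, and it has a limit $\Lim_IX\in\cH^e$. A relative geometric morphism $h$ gives comparison arrows
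\[
\theta_{I,X}:h^*\Lim_IX\longrightarrow\Lim_Ih^*X,
\]
whose formation commutes with reindexing. We regard an arrow $u:k\to e$ as a discrete shape, for which the limit functor is $\Pi_u$.

A \emph{full substack} of $\cS_g$ is a class of objects which is stable under isomorphism and reindexing, and which contains an object as soon as it contains its reindexings along an epimorphic family. A stack is \emph{small} if its fibres are essentially small.

\begin{defn}
A \emph{doctrine} over $\cE$ is a set $\Phi$ of shapes containing the constant finite categories. A \emph{$\Phi$-shape} is a reindexing of a member of $\Phi$, and a \emph{$\Phi$-limit} is a limit indexed by a $\Phi$-shape.
\begin{enumerate}[(a)]
\item A relative geometric morphism $h$ is \emph{$\Phi$-exact} if $\theta_{I,X}$ is invertible for all $\Phi$-shapes $I$ and all $X$. We denote by $\Geom^\Phi_\cE$ the full subcategory of $\Geom_\cE$ on these morphisms.
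\item The \emph{small arrows} form the least full substack of $\cS_{1_\cE}$ which contains the identities and is closed under colimits of $I\op$-diagrams, for all $\Phi$-shapes $I$. Internally, we call their fibres \emph{small sets}.
\end{enumerate}
\end{defn}

Including the finite categories in $\Phi$ is no restriction, since inverse images preserve finite limits.

A doctrine induces by pullback a doctrine over each slice $\cE/e$, again denoted by $\Phi$. An arrow of $\cE/e$ is small if and only if it is small in $\cE$. One implication is immediate from minimality. For the other, minimality shows that $e\times u$ is small in $\cE/e$ whenever $u$ is small in $\cE$, and an arrow $u$ of $\cE/e$ is a pullback of $e\times u$.

To control sizes, consider a topos of sheaves on a site with at most $\nu$ arrows, $\nu$ being infinite. We say that an arrow $X\to Z$ is \emph{$\mu$-bounded} if all the fibres of all the maps $X(c)\to Z(c)$ have at most $\mu$ elements.

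\begin{prop}\label{size}
\begin{enumerate}[(i)]
\item If $\mu$ is infinite and $\mu^\nu=\mu$, the $\mu$-bounded arrows form a small full substack. It is closed under composition, subobjects, quotients and dependent products along $\nu$-bounded arrows.
\item The small arrows of a doctrine form a small stack.
\item Every set of objects of $\cS_f$ is contained in a small full substack closed under $\Phi$-limits.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Smallness and stability under pullbacks, composition and subobjects are clear. A section of a sheaf is determined by its restrictions to a covering sieve, which gives locality. A section of a quotient is determined by a covering sieve together with lifts of its restrictions, and in a given fibre there are at most $(\mu+1)^\nu=\mu$ such data. Finally, let $u:Y\to Z$ be $\nu$-bounded. An element of $\Pi_uX$ over $z\in Z(c)$ is a section of $X\to Y$ over the presheaf $\mathrm{Hom}(-,c)\times_ZY$, which has at most $\nu$ elements.

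(ii) Choose $\mu$ as in (i), for a site of $\cE$, so that $I_0\to e$ is $\mu$-bounded for all $I\in\Phi$. The colimit of a diagram $X\to I_0$ is a quotient of $X\to I_0\to e$. Hence every small arrow is $\mu$-bounded.

(iii) Take a site of $\cF$, and choose $\nu$ so that, in addition, all the arrows $f^*I_0\to f^*e$ are $\nu$-bounded. Choose $\mu=\mu^\nu$ bounding the given objects. Since $\Lim_IX$ is a subobject of the product of $X$ along $I_0\to e$, the $\mu$-bounded objects of $\cS_f$ form the required substack.
\end{proof}

\begin{prop}\label{products}
Let $h:[f]\to[g]$ be a relative geometric morphism and $\bD$ a full substack of $\cS_g$ closed under $\Phi$-limits. Suppose that $h^*$ preserves the $\Phi$-limits of diagrams in $\bD$. Then, for every small arrow $u:k\to e$ and every $X\in\bD(k)$, the object $\Pi_uX$ lies in $\bD$ and $\theta_{u,X}$ is invertible.

In particular, $\Phi$-exact morphisms preserve products along small arrows.
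\end{prop}

\begin{proof}
The arrows all of whose pullbacks have the stated property form a full substack containing the identities. Let $k$ be the colimit of an $I\op$-diagram $(k_i)$ in this substack, where $I$ is a $\Phi$-shape. As $g^*$ preserves this colimit and colimits in $\cH$ are universal,
\[
\Pi_kX\cong\Lim_{i\in I}\Pi_{k_i}(X|_{k_i}),
\]
and likewise in $\cF$. The right-hand side is a $\Phi$-limit of a diagram in $\bD$, and $h^*$ preserves both this limit and the inner products. So $k$ has the property, and so do its pullbacks, which are colimits of the same form. We conclude by minimality.
\end{proof}

\subsection{Relative presheaf toposes}

Let $\bD$ be a small stack on $\cE=\Sh(\cC,J)$. Its \emph{relative presheaf topos} $\Gir(\bD)$ is the topos of sheaves, for the Giraud topology $J_\bD$, on the total category $\mathcal G(\bD)$ of the corresponding fibration over $\cC$. It is equivalent to the category of indexed functors $\bD\op\to\cS_{1_\cE}$, where the opposite is taken fibrewise (\cite{CZ}, Corollary 5.4.1). Internally it is thus the topos of presheaves on a small category, and $\eta$ is the Yoneda embedding.

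We shall use the usual properties of presheaves. Indexed limits, colimits and images are computed pointwise, the Yoneda lemma holds, $\eta$ is fully faithful and preserves indexed limits, and every presheaf is a quotient of an indexed sum $\Sigma_w\eta(x)$ of representables.

\begin{prop}\label{embedding}
For every relative topos $f$ there are a small full substack $\bD$ of $\cS_f$, closed under $\Phi$-limits, and an inclusion $\iota:\cF\to\Gir(\bD)$ over $\cE$ such that $\iota^*\eta(x)\cong x$ and $\iota_*x\cong\eta(x)$, naturally in $x\in\bD$.
\end{prop}

\begin{proof}
The relative topos $f$ is presented by the relative site $(1_\cF\downarrow f^*l_J)$, in which a family covers when its image in $\cF$ is epimorphic (\cite{BC}, Section 2.2). By Proposition \ref{size}(iii), we can choose $\bD$ containing all the arrows $V\to f^*l_J(c)$ with $V$ in a generating set of $\cF$. Then $\mathcal G(\bD)$ is a dense full subcategory of this site, and its induced topology contains $J_\bD$. The Comparison Lemma gives $\iota$ and the first isomorphism. The second follows by adjunction, since $\bD$ is full.
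\end{proof}

\section{Relative Diaconescu's theorem for a doctrine}

Throughout this section $\Phi$ is a doctrine over $\cE$. We introduce the notions which occur in the theorem, then show that our two conditions are sufficient and that they are necessary. The theorem itself is assembled in Section \ref{secmain}.

\subsection{Relative filteredness}

Let $p$ and $g=C_p$ be as in Section 2.1, and let $(A,\varphi)\in\Flat^K_\cE(\cD,[f])$ correspond to $h$. Put
\[
o=\coprod_{d\in\cD}l_Jp(d),\qquad R=\coprod_{d\in\cD}l_K(d)\in\cH^o,\qquad \mathbf A=\coprod_{d\in\cD}A(d)=h^*R\in\cF^o.
\]
A \emph{family of objects} of $\cD$ is a pair of arrows $(u:k\to e,\ \delta:k\to o)$; it is \emph{small} if $u$ is. A \emph{cone} $\gamma$ over it with vertex $d$ consists of an arrow $l_K(d)\to g^*e$ and an arrow $l_K(d)\times_{g^*e}g^*k\to\delta^*R$ over $g^*k$. In other words, it is a section over $d$ of the sheaf $\Pi_u\delta^*R$. It induces an arrow
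\[
A(\gamma)=\theta_{u,\delta^*R}\circ h^*(\gamma):A(d)\longrightarrow\Pi_u\delta^*\mathbf A .
\]
Over $\Set$ and for a subcanonical topology, these are the ordinary cones $(d\to d_j)_j$ and the induced arrows $A(d)\to\prod_jA(d_j)$. For a stack with its Giraud topology, they are the same notions read internally in $\cE$.

\begin{defn}\label{deffilt}
The pair $(A,\varphi)$ is \emph{$\Phi$-filtering} if, for every small family $(u,\delta)$:
\begin{enumerate}[(a)]
\item the arrows $A(\gamma)$, for $\gamma$ a cone over the family, are jointly epimorphic;
\item for any two cones $\gamma,\gamma'$ with the same vertex $d$, the equalizer of $A(\gamma)$ and $A(\gamma')$ is covered by the arrows $A(n)$, for those $n:d'\to d$ such that $\gamma n=\gamma'n$.
\end{enumerate}
These pairs form a full subcategory $\Filt^{\Phi,K}_\cE(\cD,[f])$ of $\Flat^K_\cE(\cD,[f])$.
\end{defn}

By a \emph{system of generators} of a relative topos $g$ we mean a class $\cR$ of objects of $\cS_g$, stable under reindexing, such that every $X\in\cH^k$ admits an epimorphism $\Sigma_vY\to X$ with $v:s\to k$ and $Y\in\cR$.

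\begin{prop}\label{filt}
The objects $\delta^*R$ form a system of generators of $C_p$. Conditions (a) and (b) hold for a family $(u,\delta)$ if and only if $\theta_{u,\delta^*R}$ is invertible.
\end{prop}

\begin{proof}
By \eqref{gen}, every object is a quotient of a coproduct of objects $\Sigma_{w_n}\eta(d_n)$. Such a coproduct is $\Sigma_v\delta^*R$, where $v$ and $\delta$ are the evident arrows out of $\coprod_nl_Jp(d_n)$.

Put $N=\Pi_u\delta^*R$ and $\theta=\theta_{u,\delta^*R}$. The arrows $h^*(\gamma)$ cover $h^*N$, so (a) says that $\theta$ is epic. The arrows $h^*\langle\gamma,\gamma'\rangle$ cover $h^*N\times h^*N$. Along such an arrow, the kernel pair of $\theta$ pulls back to the equalizer in (b), and the diagonal pulls back to the union of the images of the $A(n)$. So (b) says that $\theta$ is monic.
\end{proof}

\subsection{Regularity and distributivity}

Let $I$ be a shape over $e$; we argue internally in $\cE/e$. A family of objects $(i_a)_{a\in k_0}$, called \emph{generators}, defines an $I$-diagram $P=\sum_aI(i_a,-)$. A \emph{relation} is a triple $(j,\xi,\xi')$ with $j\in I_0$ and $\xi,\xi'\in P(j)$. A family of relations indexed by $k_1$ defines two arrows $\sum_{b\in k_1}I(j_b,-)\rightrightarrows P$, whose coequalizer we denote by $P/k_1$.

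The two families form a \emph{presentation} of $I$ if $P/k_1$ is the terminal diagram. The presentation is \emph{small} if $k_0$ and $k_1$ are small. Presentations are preserved by inverse images. By the Yoneda lemma, a presentation therefore gives in every relative topos an equalizer
\begin{equation}\label{eq}
\Lim_IX\longrightarrow\prod_{a\in k_0}X(i_a)\rightrightarrows\prod_{b\in k_1}X(j_b).
\end{equation}
A presentation of a discrete shape $k$ is just a coequalizer $k_1\rightrightarrows k_0\to k$.

We call $w:e'\to e$ an \emph{$f$-cover} if $f^*(w)$ is an epimorphism. Such arrows are stable under composition and pullback.

\begin{defn}\label{defreg}
The doctrine $\Phi$ is \emph{regular along $f$} if the following holds whenever $I$ is a $\Phi$-shape or a small discrete shape over an object $e$. For every epimorphism $s\to I_0$ there is an $f$-cover $e'\to e$ over which $I$ has a small presentation whose family of generators $k_0\to I_0$ factors through $s$.

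We say that $\Phi$ is \emph{regular} if it is regular along $1_\cE$, and hence along every $f$.
\end{defn}

For discrete shapes and $f=1_\cE$, the part of this condition which concerns generators is the collection axiom of \cite{JM}. The terminology refers to regular cardinals.

\begin{defn}\label{defdist}
Let $u:k\to e$ be an arrow of $\cE$ and $U\in\cF^e$. A \emph{$u$-family of covers} of $U$ consists of an arrow $v:s\to k$ and an arrow $\pi:S\to v^*u^*U$ of $\cF^s$ whose transpose $\Sigma_vS\to u^*U$ is epic. A \emph{common refinement} of it consists of:
\begin{enumerate}[(i)]
\item a commutative square
\[
\begin{tikzcd}
k_0\ar[r,"t"]\ar[d,"u_0"'] & s\ar[d,"uv"]\\
e'\ar[r,"w"'] & e
\end{tikzcd}
\]
such that $q=\langle u_0,vt\rangle:k_0\to e'\times_ek$ is epic;
\item an arrow $\rho:U'\to w^*U$ of $\cF^{e'}$ whose transpose $\Sigma_wU'\to U$ is epic;
\item an arrow $\lambda:u_0^*U'\to t^*S$ such that $t^*(\pi)\circ\lambda=u_0^*(\rho)$.
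\end{enumerate}
The relative topos $f$ is \emph{$\Phi$-distributive} if, for every small $u$, all $u$-families of covers have common refinements.
\end{defn}

Internally, we are given a cover $(S_\sigma\to U)_{\sigma\in s_j}$ for each $j\in k$. We ask for a cover $(U'_b\to U)_{b\in e'}$ such that, for all $b$ and $j$, the arrow $U'_b\to U$ factors through some $S_\sigma$ with $\sigma\in s_j$. The object $k_0$ indexes such factorizations.

Let $\cA$ be a class of arrows of $\cE$ stable under pullback. We call a common refinement an \emph{$\cA$-refinement} if $q$ is the coequalizer of a pair $k_1\rightrightarrows k_0$ such that $u_0$ and the induced arrow $u_1:k_1\to e'$ belong to $\cA$.

\begin{prop}\label{combine}
Let $\cA$ be the class of small arrows. If $\Phi$ is regular along $f$ and $f$ is $\Phi$-distributive, then every $u$-family of covers with $u\in\cA$ has an $\cA$-refinement.
\end{prop}

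\begin{proof}
Take a common refinement, and apply regularity to the small discrete shape $e'\times_ek$ and the epimorphism $q$. We obtain an $f$-cover $e''\to e'$ and a small presentation $k'_1\rightrightarrows k'_0\to e''\times_ek$, together with a lift $k'_0\to k_0$. Reindex $U'$ and $\rho$ along $e''\to e'$, and $\lambda$ along $k'_0\to k_0$. Condition (ii) still holds because $U'\times_{f^*e'}f^*e''\to U'$ is epic.
\end{proof}

\subsection{Sufficiency: reduction to generators}

The following result is the core of the proof. For $Z\in\cH^e$ and a subobject $T$ of $u^*Z$, we denote by $\forall_uT$ the largest subobject $Z_1$ of $Z$ such that $u^*Z_1\leq T$. It is the pullback of $\Pi_uT$ along the unit $Z\to\Pi_uu^*Z$.

\begin{prop}\label{suff}
Let $\cA$ be a pullback-stable class of arrows of $\cE$ such that, for $u\in\cA$, every $u$-family of covers in $\cF$ has an $\cA$-refinement. Let $h:[f]\to[g]$ be a relative geometric morphism and $\cR$ a system of generators of $g$. If $\theta_{u,Y}$ is invertible for all $u\in\cA$ and $Y\in\cR$, then $\theta_{u,X}$ is invertible for all $u\in\cA$ and all $X$.
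\end{prop}

\begin{proof}
\emph{Step 1: for $u:k\to e$ in $\cA$, $Z\in\cH^e$ and $T\leq u^*Z$, we have $h^*\forall_uT=\forall_uh^*T$.}

The inequality $\leq$ always holds. Both sides are compatible with pullback along arrows into $Z$, so we may replace $Z$ by an object $\Sigma_rZ_1$ covering it, with $Z_1\in\cR$. The statement only involves the projection $Z\times_{g^*e}g^*k\to Z$ of $\cH$, and this projection is unchanged if we replace $u$ by its pullback along $r$ and $\Sigma_rZ_1$ by $Z_1$. Hence we may suppose that $Z\in\cR$.

Choose an epimorphism $\Sigma_vY\to T$ with $v:s\to k$ and $Y\in\cR$. Put $U=\forall_uh^*T$, so that $u^*U\leq h^*T$, and let $S\leq h^*Y$ be the inverse image of $v^*u^*U$. This is a $u$-family of covers of $U$. Take an $\cA$-refinement of it, and form in $\cH^{e'}$ the pullback
\[
\begin{tikzcd}
Q\ar[r]\ar[d] & \Pi_{u_0}t^*Y\ar[d]\\
w^*Z\ar[r] & \Pi_{u_0}u_0^*w^*Z .
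\end{tikzcd}
\]
The arrow $u_0^*Q\to u_0^*w^*Z$ factors through $t^*Y$, and hence through the reindexing of $T$ to $k_0$. Since $q$ is epic, the corresponding factorization holds over $e'\times_ek$. This means that $Q\to w^*Z$ factors through $w^*\forall_uT$.

Now $u_0\in\cA$, and both $t^*Y$ and $u_0^*w^*Z$ belong to $\cR$. By hypothesis, $h^*Q$ is therefore the pullback of
\[
w^*h^*Z\longrightarrow\Pi_{u_0}u_0^*w^*h^*Z\longleftarrow\Pi_{u_0}t^*h^*Y .
\]
By Definition \ref{defdist}(iii), $\rho$ and the transpose of $\lambda$ define an arrow $U'\to h^*Q$. Thus $\Sigma_wU'\to U\leq h^*Z$ factors through $h^*\forall_uT$. As $\Sigma_wU'\to U$ is epic, we get $U\leq h^*\forall_uT$.

\medskip
\emph{Step 2: $\theta_{u,X}$ is monic for all $u\in\cA$ and all $X$.}

Let $Z$ be the product $\Pi_uX\times\Pi_uX$ in $\cH^e$, and let $T$ be the equalizer of the two evaluations $u^*Z\rightrightarrows X$. Then $\forall_uT$ is the diagonal of $\Pi_uX$, whereas $\forall_uh^*T$ is the kernel pair of $\theta_{u,X}$. The claim follows from Step 1.

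\medskip
\emph{Step 3: $\theta_{u,X}$ is epic.}

Put $U=\Pi_uh^*X$ and choose an epimorphism $\Sigma_vY\to X$ with $Y\in\cR$. Let $S$ be the pullback of $h^*Y\to v^*h^*X$ along the evaluation $v^*u^*U\to v^*h^*X$. This is a $u$-family of covers of $U$; take an $\cA$-refinement of it. Let $X_0$ and $X_1$ be the reindexings of $X$ to $k_0$ and $k_1$. By \eqref{eq}, the rows of the following diagram are equalizers:
\[
\begin{tikzcd}
w^*h^*\Pi_uX\ar[r]\ar[d,"w^*\theta_{u,X}"'] &
h^*\Pi_{u_0}X_0\ar[r,shift left]\ar[r,shift right]\ar[d,"\theta_{u_0,X_0}"] &
h^*\Pi_{u_1}X_1\ar[d,"\theta_{u_1,X_1}"]\\
w^*U\ar[r] &
\Pi_{u_0}h^*X_0\ar[r,shift left]\ar[r,shift right] &
\Pi_{u_1}h^*X_1 .
\end{tikzcd}
\]
The right vertical arrow is monic by Step 2, so the left square is a pullback.

By means of $\lambda$, the composite $U'\xrightarrow{\rho}w^*U\to\Pi_{u_0}h^*X_0$ factors through $\Pi_{u_0}h^*t^*Y$. Since $\theta_{u_0,t^*Y}$ is invertible and $\theta$ is natural, this composite factors through $\theta_{u_0,X_0}$. Hence $\rho$ factors through $w^*\theta_{u,X}$. Equivalently, the epimorphism $\Sigma_wU'\to U$ factors through $\theta_{u,X}$, which is therefore epic.
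\end{proof}

\subsection{Necessity: stacks with limits}

We write $f_e:\cF^e\to\cE/e$ for the slices of $f$. The following property is the analogue for $\Phi$ of Giraud's theorem \cite{Gir} on stacks with finite limits. Any version of Diaconescu's theorem for $\Phi$ should imply it, whatever notion of filtering functor it uses.

\begin{defn}
The relative topos $f$ has the \emph{Giraud property} for $\Phi$ if the following holds for every object $e$ and every small stack $\bD$ on $\cE/e$ having $\Phi$-limits: a geometric morphism $h:\cF^e\to\Gir(\bD)$ over $\cE/e$ is $\Phi$-exact whenever $h^*\eta:\bD\to\cS_{f_e}$ preserves $\Phi$-limits.
\end{defn}

\begin{prop}\label{necreg}
If $f$ has the Giraud property for $\Phi$, then $\Phi$ is regular along $f$.
\end{prop}

\begin{proof}
For an object $s$ of $\cE/e$, let $\bB_s$ be the stack of small sets equipped with a map to $s$. It is small by Proposition \ref{size}(ii). It has $I\op$-colimits for all $\Phi$-shapes $I$, and in particular it is internally filtered. We first prove the following statement.
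\begin{quote}
$(*)$ Let $I$ be a $\Phi$-shape or a small discrete shape over $e$. Let $X$ be an internal set-valued functor on $\bB_s\times I$ such that $\colim_{m\in\bB_s}X(m,i)=1$ for all $i$. Then, over some $f$-cover of $e$, there are an object $m$ of $\bB_s$ and an element of $\Lim_IX(m,-)$.
\end{quote}
The stack $\bD=\bB_s\op$ has $\Phi$-limits. Internally filtered colimits commute with finite limits (\cite{Joh}, B2.6), so $f_e^*\circ\colim_{\bB_s}$ is the inverse image of a relative geometric morphism $h:\cF^e\to\Gir(\bD)$. The functor $h^*\eta$ is constant at $1$, so $h$ is $\Phi$-exact by the Giraud property. Using Proposition \ref{products} when $I$ is discrete, we get
\[
h^*\Lim_IX\cong\Lim_Ih^*X\cong1 .
\]
Choose an epimorphism $\Sigma_w\eta(m)\to\Lim_IX$, with $w:e'\to e$ and $m\in\bB_s(e')$. Its image under $h^*$ is $f^*(w)$, so $w$ is an $f$-cover, and the Yoneda lemma gives the required element. This proves $(*)$.

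Now let $I$ and $s\to I_0$ be as in Definition \ref{defreg}. We apply $(*)$ three times, each time replacing $e$ by the $f$-cover obtained.

First, for $m\to s\to I_0$, let $X(m,i)$ be the truth value of ``there are $a\in m$ and an arrow $i_a\to i$''. Its colimit is $1$, because singletons are small and $s\to I_0$ is epic. We obtain a small family of generators $k_0\to s\to I_0$ such that every $P(i)$ is inhabited.

Secondly, let $s'$ be the set of all relations for these generators, and put $X(m,-)=P/m$ for $m\in\bB_{s'}$. Each $P(i)$ is inhabited and any two of its elements are identified by one relation, so the colimit is $1$. We obtain a small family of relations $m$ and an arrow of $I$-diagrams $z:1\to P/m$.

Thirdly, take the small discrete shape $k_0$. For $m'\in\bB_{s'}$ and $a\in k_0$, let $X(m',a)$ be the truth value of ``$z(i_a)$ and the element $(a,1_{i_a})$ of $P(i_a)$ have the same image in $P/(m+m')$''. For a given $a$ one relation suffices, so the colimit is again $1$. We obtain a small $m'$ which works for all $a$.

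The set $k_1=m+m'$ is small. The quotient map $P\to P/k_1$ and the composite $P\to1\xrightarrow{z}P/m\to P/k_1$ agree on the elements $(a,1_{i_a})$, so they are equal. Thus $1\to P/k_1$ is epic, and hence invertible. This is the required presentation.
\end{proof}

\begin{prop}\label{necdist}
Let $\iota:\cF\to\Gir(\bD)$ be an inclusion over $\cE$ and let $u:k\to e$ be an arrow such that $\iota^*$ preserves $\Pi_u$. Then every $u$-family of covers in $\cF$ has a common refinement.
\end{prop}

\begin{proof}
Let $T$ be the image of $\Sigma_v\iota_*S\to u^*\iota_*U$. We have $\iota^*T=u^*U$, and hence $\iota^*\forall_uT=U$. Choose an epimorphism $\Sigma_w\eta(x)\to\forall_uT$, with $w:e'\to e$ and $x\in\bD(e')$. Applying $\iota^*$, we get $U'=\iota^*\eta(x)$ and an arrow $\rho$ as in Definition \ref{defdist}(ii).

Internally in $\cE/e$, the chosen arrow is a family of elements $\zeta_b\in(\iota_*U)(x_b)$, for $b\in e'$, each of which lies in $T_j(x_b)$ for all $j\in k$. Let $k_0$ be the set of triples $(b,\sigma,\xi)$, where $b\in e'$, $\sigma\in s$ and $\xi\in(\iota_*S)_\sigma(x_b)$ is sent to $\zeta_b$. Images of presheaves are computed pointwise, so $k_0\to e'\times_ek$ is epic. By the Yoneda lemma, the third components define an arrow $u_0^*\eta(x)\to t^*\iota_*S$. Its image under $\iota^*$ is the required $\lambda$.
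\end{proof}

\subsection{Formulation for sites over the base}\label{secmain}

\begin{thm}\label{main}
Let $\Phi$ be a doctrine over a topos $\cE$ and let $f:\cF\to\cE$ be a relative topos. The following conditions are equivalent:
\begin{enumerate}[(i)]
\item For every object $e$ of $\cE$, every site $(\cC,J)$ of $\cE/e$ and every comorphism of sites $p:(\cD,K)\to(\cC,J)$, restriction along $\eta$ is an equivalence
\[
\Geom^\Phi_{\cE/e}([f_e],[C_p])\simeq\Filt^{\Phi,K}_{\cE/e}(\cD,[f_e]).
\]
\item $f$ has the Giraud property for $\Phi$.
\item $\Phi$ is regular along $f$, and $f$ admits a $\Phi$-exact inclusion into a relative presheaf topos.
\item $\Phi$ is regular along $f$, and $f$ is $\Phi$-distributive.
\end{enumerate}
\end{thm}

\begin{proof}
By Propositions \ref{products} and \ref{filt}, the restriction of a $\Phi$-exact morphism is always $\Phi$-filtering. In view of Proposition \ref{finite}, condition (i) thus says that every relative geometric morphism with $\Phi$-filtering restriction is $\Phi$-exact.

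(i) $\Rightarrow$ (ii). Let $\bD$ have $\Phi$-limits and let $h^*\eta$ preserve them. The essential image of $\eta$ is a full substack closed under $\Phi$-limits, on which $h^*$ preserves these limits. It contains the objects $\delta^*R$ attached to the site $(\mathcal G(\bD),J_\bD)$. By Propositions \ref{products} and \ref{filt}, the restriction of $h$ is $\Phi$-filtering. So $h$ is $\Phi$-exact.

(ii) $\Rightarrow$ (iii). Regularity is Proposition \ref{necreg}. For the inclusion $\iota$ of Proposition \ref{embedding}, the functor $\iota^*\eta$ is the embedding of a substack closed under $\Phi$-limits. So $\iota$ is $\Phi$-exact.

(iii) $\Rightarrow$ (iv). This follows from Propositions \ref{products} and \ref{necdist}.

(iv) $\Rightarrow$ (i). Both conditions in (iv) pass to the slices $f_e$, so we may take $e=1$. Let $h$ have a $\Phi$-filtering restriction. By Propositions \ref{filt}, \ref{combine} and \ref{suff}, $h^*$ preserves all products along small arrows. A $\Phi$-shape $I$ has a small presentation over some $f$-cover $w$. By \eqref{eq}, the arrow $w^*\theta_{I,X}$ is then invertible for every $X$. It is the pullback of $\theta_{I,X}$ along the epimorphism $f^*(w)$, so $\theta_{I,X}$ is invertible.
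\end{proof}

\begin{remarks}
\begin{enumerate}[(a)]
\item Suppose that $\Phi$ consists of the finite categories. Then every relative geometric morphism is $\Phi$-exact, so every relatively flat $K$-continuous functor is $\Phi$-filtering and the four conditions hold for every $f$. Taking $e=1$ and $p$ a fibration in (i), we find Theorem 3.15 of \cite{BC}.

\item The slices are only used to deduce regularity. When $\Phi$ is known to be regular along $f$, it is equivalent to require (i) or (ii) for $e=1$ alone.

\item Regularity along $f$ depends only on the class of $f$-covers, and hence only on the image of $f$ in $\cE$.

\item Deducing an embedding into presheaves from an exactness property of Kan extensions, as in (ii) $\Rightarrow$ (iii), is a familiar argument for finite limits; see \cite{GL}.
\end{enumerate}
\end{remarks}

\section{Consequences and examples}

We first examine the two ends of the range of doctrines. We then show that $\Phi$-filtering functors have classifying toposes, and we finish with examples.

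\subsection{The two extreme cases}

The theorem of \cite{BC} holds for every relative topos. The next result shows that this property singles out finite limits. Over $\Set$, the shapes in (ii) are the L-finite categories of Par\'e \cite{Par}.

\begin{thm}\label{universal}
For a doctrine $\Phi$ over $\cE$, the following are equivalent:
\begin{enumerate}[(i)]
\item The conditions of Theorem \ref{main} hold for every relative topos over $\cE$.
\item Every shape in $\Phi$ has, locally on its base, a presentation indexed by constant finite sets.
\item Every relative geometric morphism over a slice of $\cE$ is $\Phi$-exact.
\end{enumerate}
\end{thm}

\begin{proof}
The implication (ii) $\Rightarrow$ (iii) follows from \eqref{eq}, and (iii) clearly gives the Giraud property for every $f$. Assume (i), and let $k\to e$ be small.

Every topos over $\cE/e$ is $\Phi$-distributive over $\cE/e$. Indeed, a family of covers relative to $\cE/e$ is a family relative to $\cE$ lying over the canonical global element of the inverse image of $e$, and any common refinement of it lies over this element as well.

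We argue internally in $\cE/e$. Consider the frame with generators $[j,\varepsilon]$, for $j\in k$ and $\varepsilon\in\{0,1\}$, and relations $[j,0]\vee[j,1]=\top$. Its points are the subsets of $k\times\{0,1\}$ which project onto $k$. The relations form a small family of covers of $1$ in the topos of sheaves on this frame. Taking supports in a common refinement, we get opens $V_b$ with join $\top$ such that, for all $b$ and $j$, there is an $\varepsilon$ with $V_b\leq[j,\varepsilon]$.

The point $k\times\{0,1\}$ lies in some $V_b$. Every open is a join of finite meets of generators, so this $V_b$ contains an open
\[
V=[j_1,\varepsilon_1]\wedge\dots\wedge[j_n,\varepsilon_n].
\]
Given $j\in k$, take $\varepsilon$ with $V\leq[j,\varepsilon]$. The point
\[
\{(j_1,\varepsilon_1),\dots,(j_n,\varepsilon_n)\}\cup\bigl(k\times\{1-\varepsilon\}\bigr)
\]
lies in $V$, so it contains $(j,\varepsilon)$, and $j$ is one of $j_1,\dots,j_n$. Thus every small set is Kuratowski-finite.

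Now apply regularity to a surjection $[n]\to k$. We get a small presentation $k_1\rightrightarrows k_0\to k$ with a lift $k_0\to[n]$. Since $k_1$ is Kuratowski-finite, the coequalizer of $k_1\rightrightarrows[n]$ is a finite cardinal. The set $k$ is a retract of it, and hence is itself isomorphic to a finite cardinal. Externally, this says that small arrows are locally constant with finite fibres. Regularity for the shapes of $\Phi$ then gives (ii).
\end{proof}

At the other end is the class of all shapes. It is not a set, but the same arguments apply. For the related theory of essential localizations over $\Set$, see \cite{KL}.

\begin{cor}
For a relative topos $f:\cF\to\cE=\Sh(\cC,J)$, the following are equivalent:
\begin{enumerate}[(i)]
\item For every comorphism $p:(\cD,K)\to(\cC,J)$, the morphisms $[f]\to[C_p]$ whose inverse images preserve all indexed limits correspond exactly to the objects of $\Flat^K_\cE(\cD,[f])$ satisfying conditions (a) and (b) of Definition \ref{deffilt} for all families.
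\item For every arrow $u$ of $\cE$, every $u$-family of covers in $\cF$ has a common refinement.
\end{enumerate}
\end{cor}

\begin{proof}
Let $\cA$ be the class of all arrows. Every common refinement is an $\cA$-refinement, since $q$ is the coequalizer of its kernel pair. Indexed limits are built from indexed products and equalizers, so (ii) implies (i) by Propositions \ref{filt} and \ref{suff}.

Conversely, take $\iota$ as in Proposition \ref{embedding}, for any doctrine. The objects $\delta^*R$ lie in the essential image of $\iota_*$. The functor $\iota^*$ preserves indexed products of such objects, because $\iota_*$ preserves indexed products and $\iota^*\iota_*\cong1$. By (i), $\iota^*$ preserves all indexed limits, and Proposition \ref{necdist} gives (ii).
\end{proof}

\subsection{Classifying toposes}

In Theorem \ref{main} the topos $\Sh(\cD,K)$ is not assumed to be distributive. For a regular doctrine it can be replaced by one which is.

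\begin{cor}
Let $\Phi$ be regular and let $p:(\cD,K)\to(\cC,J)$ be a comorphism of sites. There is a topology $K^\Phi\supseteq K$ such that $g^\Phi:\Sh(\cD,K^\Phi)\to\cE$ is $\Phi$-distributive and, for every $\Phi$-distributive $f$,
\[
\Geom^\Phi_\cE([f],[g^\Phi])\simeq\Filt^{\Phi,K}_\cE(\cD,[f]).
\]
\end{cor}

\begin{proof}
Suppose that $j$ is an inclusion and that $jh$ is $\Phi$-exact. Then $h$ is $\Phi$-exact, since $h^*\cong(jh)^*j_*$. If moreover $h$ is a surjection, then $j$ is $\Phi$-exact, since $h^*$ is conservative. In particular, the image of a $\Phi$-exact morphism has a $\Phi$-exact inclusion.

Embed $\cH=\Sh(\cD,K)$ in $\Gir(\bD)$ as in Proposition \ref{embedding}. Consider the set of subtoposes of $\cH$ whose inclusion into $\Gir(\bD)$ is $\Phi$-exact. It has a largest member $\cH^\Phi=\Sh(\cD,K^\Phi)$, namely the image of the coproduct of all its members. This topos is $\Phi$-distributive by Theorem \ref{main}, and its inclusion into $\cH$ is $\Phi$-exact.

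Let $f$ be $\Phi$-distributive and let $h:\cF\to\cH$ be $\Phi$-exact. Then $\iota h$ is $\Phi$-exact by the Giraud property. Its image is therefore contained in $\cH^\Phi$, and the factorization $\cF\to\cH^\Phi$ is $\Phi$-exact. Hence $\Geom^\Phi_\cE([f],[g^\Phi])\simeq\Geom^\Phi_\cE([f],[C_p])$, and we apply Theorem \ref{main}.
\end{proof}

\subsection{Examples}

The following examples show in particular that regularity and distributivity are independent. Note that relative presheaf toposes, among them $1_\cE$, are distributive for every doctrine, by Proposition \ref{necdist}.

\begin{enumerate}[(a)]
\item \emph{$\kappa$-small limits over $\Set$.} Let $\kappa$ be an infinite regular cardinal and let $\Phi$ consist of the $\kappa$-small categories. The small sets are those of cardinality less than $\kappa$, and $\Phi$ is regular by the axiom of choice. So Diaconescu's theorem for $\kappa$-small limits holds in $\cF$, for all sites, exactly when any collection of fewer than $\kappa$ epimorphic families on an object has a common refinement.

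By condition (iii), these are the $\kappa$-toposes in the sense of Henry \cite{Hen}. They include the $\kappa$-toposes of \cite{EK}, and Section 3 of that paper shows that the inclusion is strict for $\kappa=\aleph_1$. The topos $\Sh(\mathbb R)$ is not distributive for $\kappa=\aleph_1$, as is shown by the covers of $\mathbb R$ by intervals of length $1/n$.

\item \emph{Internally projective exponents.} Let $\Phi$ consist of the finite categories and of a set of objects $k$ such that $(-)^k$ preserves epimorphisms. Then $\Phi$ is regular. To see this, let $\cA$ be the class of pullbacks of the arrows $k\to1$. An epimorphism onto $e'\times k$ splits after pullback along some epimorphism $e''\to e'$. As in Proposition \ref{combine}, every common refinement therefore restricts to an $\cA$-refinement, in which $q$ is invertible. Proposition \ref{suff}, applied to the representable presheaves, gives the Giraud property for $1_\cE$, and hence regularity.

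This covers the infinitesimal objects $D$ of synthetic differential geometry for which $(-)^D$ has a right adjoint. The theorem then describes the morphisms which commute with tangent bundles. It also covers ordinary $\kappa$-small limits over any base in which products of fewer than $\kappa$ epimorphisms are epic, such as presheaf toposes and toposes of sheaves on complete Boolean algebras.

\item \emph{Every base has arbitrarily large regular doctrines} (compare the sound doctrines of \cite{MW}). Let $\mu$ be as in Proposition \ref{size}(i) for the site $(\cC,J)$. Let $\Phi$ consist of the finite categories and of the shapes over the objects $l_J(c)$ whose object of arrows is $\mu$-bounded. The small arrows are then the $\mu$-bounded ones.

Regularity can be checked over $e=l_J(c)$. A sheaf generated by at most $\mu$ sections has at most $\mu^\nu=\mu$ sections. So $l_J(c)$ and $I_0$ have at most $\mu$ sections, and any cover $s\to I_0$ has a subsheaf $k_0$ with at most $\mu$ sections which still covers $I_0$. Taking all the relations for these generators gives a small presentation.

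\item \emph{Countable limits over the real line.} Let $\cE=\Sh(\mathbb R)$ and let $\Phi$ consist of the constant countable categories. The conditions of Theorem \ref{main} fail for every non-degenerate $\cF$, including $\cE$ itself.

Indeed, on an interval, locally constant sheaves and the maps between them are constant. It follows that every small arrow is locally constant with countable fibres. Let $s_n$ be the coproduct of the open intervals of length $1/n$, and consider the epimorphism $\coprod_{n\geq1}s_n\to\coprod_{n\geq1}1$. If a small presentation of its codomain lifted to $\coprod_ns_n$ over a non-empty interval $V$, then every $s_n$ would have a section over $V$. This is impossible. So regularity along $f$ forces $0\to1$ to be an $f$-cover.

\item \emph{Collection alone is not enough.} Let $\Phi$ consist of the finite categories and of the internal family of all quotients of finite cardinals. The small sets are the Kuratowski-finite ones, and they satisfy the collection axiom in every topos. If $\Phi$ is regular, the last paragraph of the proof of Theorem \ref{universal} shows that they are all decidable. Applied to the quotients of $2$, this says that $\cE$ is Boolean. Conversely, in a Boolean topos they are finite cardinals. Thus Diaconescu's theorem for Kuratowski-finite products holds for $1_\cE$ if and only if $\cE$ is Boolean.
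\end{enumerate}

\end{document}
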